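# Quantum teleportation and computation with Rydberg atoms beyond the lifetime limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atoms interact only while they occupy states that decay. For an interaction strength $\Delta$ and a decay rate $\gamma$, the best known ways of teleporting a qubit between two atoms therefore have an error of order $\gamma/\Delta$. Here we show that the error can be made arbitrarily small, without postselection or prior encoding, if decays are registered as they occur. We obtain in closed form, for all decay rates, the supremum of the fidelity over all local pulses, measurements and feedback. For equal rates it is unity if and only if $\Delta\ge(\sqrt2+\sqrt3)\gamma$. For $\gamma\ll\Delta$ we give a fast scheme that amplifies a weakly entangled seed through states in which the decay of either atom is harmless. The scheme also yields a deterministic controlled-Z gate with arbitrarily small error in an atomic lattice.

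PACS numbers: 03.67.Hk, 03.67.Lx, 03.67.Pp, 32.80.Ee

&nbsp;

Quantum teleportation transfers an unknown state by means of shared entanglement and classical messages (Bennett *et al* 1993), and it can serve as the elementary step of a quantum computer (Gottesman and Chuang 1999). The entangled pair is a known state, so it can be prepared again after a failure. The unknown qubit cannot. The interaction that first couples this qubit to another system is thus the critical step.

Neutral atoms are coupled through their Rydberg states (Jaksch *et al* 2000). Wu *et al* (2013) proposed a teleportation scheme based on Rydberg blockade and estimated that finite blockade and finite lifetime limit its fidelity to 0.976. The lifetime limit is now much better understood. Refining Wesenberg *et al* (2007), Doultsinos *et al* (2025) proved that the coherent creation of a Bell pair has a decay probability of at least $(1+\pi/2)\gamma/\Delta$ to leading order. One controlled-Z gate suffices to teleport a qubit to a neighbour (Zhou *et al* 2000), and the best gate known in their model has error $\pi\gamma/\Delta$. Driving two Rydberg levels at a Förster resonance lowers the coefficient to $\pi/2$ (Norrell *et al* 2026). A nearly tight bound is also known for globally driven gates under perfect blockade (Zhao *et al* 2026). All these limits are of first order in $\gamma$.

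Rydberg decay can be converted into detected erasure (Wu *et al* 2022, Ma *et al* 2023, Scholl *et al* 2023), but detection does not restore an unencoded qubit. Detected jumps are reversible once a qubit has been suitably encoded (Mabuchi and Zoller 1996, Alber *et al* 2001, Ahn *et al* 2003). Detected cavity decay can carry out teleportation (Bose *et al* 1999), and failed attempts at communication or gates can be repeated without harm if reliable local resources are available (van Enk *et al* 1997, Lim *et al* 2005). We use these ideas. The difficulty here is that the qubit starts in a single atom, and the only entangling interaction available is the decaying one.

In this paper, we determine the optimal fidelity of teleportation between two Rydberg atoms whose decays are monitored. Let $\gamma_1>0$ and $\gamma_2\ge0$ be the decay rates of the sender and the receiver, and put

$$a=\frac{\gamma_1}{\Delta},\qquad b=\frac{\gamma_2}{\Delta},\qquad k=a+\sqrt{1+a^2+ab},\qquad Q=k^2-1=a(b+2k). \tag{1}$$

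We prove that the supremum of the entanglement fidelity over all protocols is

$$F_*=\begin{cases}1,&Q\le1,\\[2pt] \dfrac12+\dfrac{\sqrt Q}{1+Q},&Q>1.\end{cases} \tag{2}$$

The error can therefore be made arbitrarily small if and only if

$$\Delta^2\ \ge\ 2\sqrt2\,\gamma_1\Delta+\gamma_1\gamma_2 . \tag{3}$$

For equal rates this reads $\Delta\ge(\sqrt2+\sqrt3)\gamma$. We first present a fast scheme for weak decay, in which (1) the entanglement is prepared with the unknown qubit already present, (2) the Bell measurement involves only one atom, and (3) no run is discarded. We then prove equation (2), discuss imperfections, and turn to computation in a lattice.

Each atom has one Rydberg level $|r\rangle$ and any finite number of stable levels. With $n_j=|r\rangle_{jj}\langle r|$, $\hbar=1$ and $\Delta>0$, the evolution between decays is generated by

$$H=\Delta\,n_1n_2-\tfrac i2(\gamma_1n_1+\gamma_2n_2). \tag{4}$$

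Atom $j$ decays from $|r\rangle$ to its stable levels at total rate $\gamma_j$. The time of each decay is registered, and the atom can then be reset. A protocol is an adaptive sequence of waiting periods, which a decay may interrupt, and instantaneous unitaries or generalized measurements on single atoms. All outcomes are shared. Continuous driving, continuous measurement and repetition until success are included as limits. As in the bound of Doultsinos *et al*, the speed of local control is unrestricted.

Initially the qubit occupies the levels $|0\rangle,|1\rangle$ of atom 1 and is maximally entangled with an inaccessible reference $R$. Atom 2 is in a known pure state. The fidelity $F$ is the final overlap of $R$ and the qubit in atom 2 with the same Bell state, averaged over *all* outcomes. The fidelity averaged over pure input states is $(2F+1)/3$ (Horodecki *et al* 1999).

The fast scheme assumes $\gamma_1,\gamma_2\le\Delta/50$. It uses four levels of atom 1 and three of atom 2, the Rydberg levels included. We work in the frame that follows the applied pulses, with orthonormal bases $|0\rangle,|1\rangle,|e_0\rangle,|e_1\rangle$ and $|g\rangle,|q_0\rangle,|q_1\rangle$. In this frame the two Rydberg levels are vectors $|\alpha\rangle_1$ and $|\beta\rangle_2$ that we may choose at will. An attempt consists of three procedures.

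(1) Entanglement preparation. We steer the logical state $d=0,1$ along

$$|\Psi_d(x)\rangle=\frac{|d,g\rangle+x\,|e_d,q_d\rangle}{\sqrt{1+x^2}} \tag{5}$$

from $x=0$ to $x=1$. Fix a seed size $0<x_0\le1/2$, and let $\chi=\max(x,x_0)$ and $\zeta=1/(4+2\chi^2)$. We choose

$$|\alpha\rangle=\sqrt\zeta\,\big(\sqrt2\chi|0\rangle+|e_0\rangle+\sqrt3|e_1\rangle\big),\qquad |\beta\rangle=\tfrac12\big(\sqrt2|g\rangle+i|q_0\rangle+|q_1\rangle\big). \tag{6}$$

If atom 2 decays, atom 1 is left with

$$\langle\beta|\Psi_0\rangle\propto\sqrt2|0\rangle-ix|e_0\rangle,\qquad \langle\beta|\Psi_1\rangle\propto\sqrt2|1\rangle+x|e_1\rangle, \tag{7}$$

with a common prefactor. These vectors are orthogonal and of equal norm, so the qubit is intact in atom 1. If atom 1 decays, atom 2 is left with

$$\langle\alpha|\Psi_0\rangle\propto\sqrt2\chi|g\rangle+x|q_0\rangle,\qquad \langle\alpha|\Psi_1\rangle\propto\sqrt3\,x|q_1\rangle, \tag{8}$$

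again with a common prefactor. For $x\ge x_0$ these too are orthogonal and of equal norm. The decay of the sender then completes the teleportation exactly, however small $x$ is.

To keep the state in the form (5) we use dynamical averaging (Viola *et al* 1999). Consider the three operations that reverse the signs of $(|e_0\rangle,|q_0\rangle)$, of $(|e_1\rangle,|q_1\rangle)$ and of $(|0\rangle,|e_0\rangle)$. Their eight products, with or without an exchange of the labels 0 and 1 in both atoms, give sixteen local operations. We cycle with period $\tau$ through the sixteen images of the vectors (6). Each operation acts on the states (5) as a logical Pauli operator, so the conclusions drawn from (7) and (8) hold in every setting.

The only basis state with the same three signs as $|d,g\rangle$ is $|e_d,q_d\rangle$. The sign average therefore leaves the span of each such pair invariant, and the label exchange makes its action independent of $d$. In the basis $|d,g\rangle,|e_d,q_d\rangle$ the averaged operators are

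$$\overline{n_1}=\zeta\begin{pmatrix}\chi^2&0\\0&2\end{pmatrix},\qquad \overline{n_2}=\begin{pmatrix}\frac12&0\\0&\frac14\end{pmatrix},\qquad \overline{n_1n_2}=\frac\zeta2\begin{pmatrix}\chi^2&-i\chi/2\\ i\chi/2&1\end{pmatrix}. \tag{9}$$

We cancel the diagonal of $\Delta\,\overline{n_1n_2}$ by local energy shifts of $|g\rangle$ and $|q_d\rangle$. For $\tau\to0$, equation (4) then gives

$$\dot x=\frac{\Delta\zeta\chi}{4}(1+x^2)-\gamma_1\zeta\Big(1-\frac{\chi^2}2\Big)x+\frac{\gamma_2}{8}x\ \ge\ \Big(\frac\Delta{18}-\frac{\gamma_1}4\Big)\chi\ \ge\ \frac{\Delta\chi}{20}. \tag{10}$$

Here we used $\zeta\le1/4$ and $\zeta(1+x^2)\ge2/9$. The seed $x=x_0$ is reached within a time $20/\Delta$, after which $x$ grows exponentially. The value $x=1$ is reached within

$$t_1=\frac{20}{\Delta}\ln\frac e{x_0}. \tag{11}$$

(2) Bell state measurement. At $x=1$ the receiver performs the measurement with operators

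$$K_\pm=\tfrac1{\sqrt2}\Big[|g\rangle\langle g|+|q_0\rangle\big(\langle q_0|\pm\langle q_1|\big)\Big].$$

For the outcome $-$, the sender reverses the sign of $|e_1\rangle$. In both cases the state becomes $(|d,g\rangle+|e_d,q_0\rangle)/\sqrt2$. Regard the four levels of atom 1 as two qubits, with $|d\rangle\equiv|d\rangle|0\rangle$ and $|e_d\rangle\equiv|d\rangle|1\rangle$. The first carries the unknown state, and the second forms an EPR pair with atom 2. Their Bell measurement is a measurement on atom 1 alone.

(3) Single qubit operation. After the Bell measurement the receiver applies the usual Pauli correction. If atom 1 decayed earlier, he instead maps the two vectors (8), in the setting used at that moment, onto his qubit levels. If atom 2 decayed, the sender does the same with the vectors (7), and a new attempt begins.

The only harmful event is a decay of atom 1 while $x<x_0$. By (9), its Rydberg population is at most $3\chi^2/4$, so this event has probability at most $15\gamma_1x_0^2/\Delta$ per attempt. Atom 2 decays at a rate of at most $\gamma_2/2$, so the mean number of attempts is at most $\mathcal N=e^{\gamma_2t_1/2}$. Hence

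$$1-F\le15\,\frac{\gamma_1}{\Delta}\,x_0^2\,\mathcal N,\qquad \mathcal N=\Big(\frac e{x_0}\Big)^{10\gamma_2/\Delta}, \tag{12}$$

and the mean duration is at most $\mathcal Nt_1$. For finite $\tau$, the conditional states differ from those used above by $O(\tau)$, uniformly over an attempt. The extra error thus vanishes with $\tau$ at fixed $x_0$.

Since $10\gamma_2/\Delta\le1/5$, the bound (12) tends to zero with $x_0$ at fixed $\gamma_j/\Delta$. This does not contradict Doultsinos *et al*. Their bound limits how rarely the atoms can decay, whereas here almost no decay causes an error.

We now prove that no protocol exceeds the fidelity (2). Only $Q>1$ needs consideration. Put

$$f=\frac{\sqrt Q}{1+Q},\qquad C=\frac{\sqrt Q\,(Q-1)}{2(1+Q)}>0 .$$

Since $f+C=\sqrt Q/2$ and $f-C/Q=1/(2\sqrt Q)$, the inequality of arithmetic and geometric means gives

$$\sqrt{XY}\le f\,(X+Y)+CX-\frac CQ\,Y\qquad(X,Y\ge0). \tag{13}$$

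We also use the monotonicity of fidelity under partial trace. It implies that an unnormalized two-qubit state with a one-qubit marginal $G$ has Bell-state overlap at most

$$\tfrac12\big(\operatorname{tr}\sqrt G\big)^2=\tfrac12\operatorname{tr}G+\sqrt{\det G}. \tag{14}$$

We may assume that each recorded outcome has a single Kraus operator, because extra information can be ignored. The unnormalized conditional state $\psi$ of $R$ and the two atoms is then pure. Let $N=\|\psi\|^2$, let $\lambda$ be the largest squared Schmidt coefficient across the cut $R1|2$, and let $E=N-\lambda$. This is an entanglement monotone of Vidal (1999), and following its rate of change is in the spirit of Dür *et al* (2001) and Doultsinos *et al* (2025). We claim that the contribution of $\psi$ to the final fidelity is at most

$$\Phi(\psi)=F_*N+CE. \tag{15}$$

Initially $N=1$ and $E=0$, so the claim gives $F\le F_*$. We prove it by backward induction over the steps of a finite protocol, and it passes to limits.

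At the end, the output qubit has a marginal with eigenvalues $\lambda$ and $E$. By (14) and (13), the contribution is at most $N/2+\sqrt{E\lambda}\le\Phi$.

A local operation on one side of the cut splits the marginal of the other side into a sum of positive operators. The largest eigenvalue is subadditive, so the sum of $\Phi$ over the outcomes does not exceed its previous value.

It remains to treat a waiting period. At a given instant write $\psi=\sqrt\lambda\,|A\rangle|B\rangle+\delta$, where $\delta$ contains the other Schmidt terms. For some orthonormal basis $|\xi\rangle,|\xi^\perp\rangle$ of $R$ and some $w\ge0$,

$$\sqrt\lambda\;{}_1\langle r|A\rangle=w|\xi\rangle,\qquad {}_1\langle r|\delta\rangle=|\xi\rangle|\mu\rangle+|\xi^\perp\rangle|\mu'\rangle,$$

with $\mu,\mu'\perp B$. Put $m=\|\mu\|$, $s=\|\mu'\|$ and $|\langle r|\mu\rangle|=mz$. Orthogonality gives $|\langle r|B\rangle|^2\le1-z^2$.

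The function $\lambda(t)$ is Lipschitz. It is bounded below by $|\langle A,B|\psi(t)\rangle|^2$, with equality at the instant considered. Differentiating with (4) and subtracting from $\dot N$, we find almost everywhere

$$\begin{aligned}\dot E&\le2\Delta\sqrt\lambda\,|\langle A,B|n_1n_2|\delta\rangle|-\gamma_1\|n_1\delta\|^2-\gamma_2\|n_2\delta\|^2\\ &\le2\Delta\,wmz\sqrt{1-z^2}-\gamma_1(m^2+s^2)-\gamma_2m^2z^2 .\end{aligned} \tag{16}$$

The second line uses $\|n_2\delta\|\ge\|n_1n_2\delta\|\ge mz$.

A decay of atom 2 leaves $E=0$. By induction it contributes at most $F_*\gamma_2\|n_2\psi\|^2$ per unit time, which cancels the corresponding loss in $F_*\dot N$.

A decay of atom 1 leaves $R$ with a marginal $\gamma_1G\,dt$, where $G$ has diagonal entries $w^2+m^2$ and $s^2$. Averaged over later outcomes, this marginal cannot change. Its contribution is therefore bounded by (14), with $\det G\le s^2(w^2+m^2)$. After subtracting the loss $F_*\gamma_1\operatorname{tr}G$ in $F_*\dot N$, the net rate is at most

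$$\gamma_1\Big[s\sqrt{w^2+m^2}-f\,(w^2+m^2+s^2)\Big]\le C\gamma_1\Big[s^2-\frac{w^2+m^2}{Q}\Big], \tag{17}$$

by (13). Let $\mathcal D$ be the sum of $\dot\Phi$ and the two decay contributions. Equations (16) and (17) give

$$\begin{aligned}\frac{\mathcal D}{C\Delta}&\le2wmz\sqrt{1-z^2}-\frac aQw^2-\Big(bz^2+\frac{ak^2}{Q}\Big)m^2\\ &\le-\,m^2(b+2k)\Big(z^2-\frac k{b+2k}\Big)^2\le0 .\end{aligned} \tag{18}$$

In the second line we maximized over $w$ and used $Q/a=b+2k$. Integrating over the waiting period completes the induction, and so $F\le F_*$.

We next show that $F_*$ can be approached with three levels $|0\rangle,|1\rangle,|r\rangle$ in each atom. We may assume $Q\ge1$, since otherwise the receiver can add artificial monitored decay until $Q=1$. The idea is to hold a weak Rydberg component of the sender at the point where (18) is an equality, and to wait for it to decay. Accordingly we set

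$$z^2=\frac k{b+2k},\qquad y=1-z^2,\qquad u=\frac a{k-a}<1,\qquad \nu=\frac{\gamma_1}{1-u}. \tag{19}$$

For atom 2 we use the basis $|v\rangle=\sqrt y|r\rangle+z|0\rangle$, $|q\rangle=z|r\rangle-\sqrt y|0\rangle$ and $|1\rangle$. It starts in $|v\rangle$ and is driven by

$$H_2=\tfrac i2\gamma_2z\sqrt y\,\big(|q\rangle\langle v|-|v\rangle\langle q|\big)-\Delta z^2|q\rangle\langle q| .$$

This drive makes $|v\rangle$ an eigenvector of $H_2-i\gamma_2n_2/2$. Atom 2 is also measured continuously with the jump operator

$$J=\sqrt\nu\,\big(|v\rangle\langle v|+u^{-1/2}|q\rangle\langle q|+u^{1/2}|1\rangle\langle1|\big),$$

whose jumps we call clicks. Atom 1 is driven weakly by $\epsilon\,\Omega(t)|r\rangle\langle0|+\mathrm{h.c.}$

Up to $O(\epsilon^2)$, the unnormalized logical states keep the form

$$|\Psi_0\rangle=\kappa|0,v\rangle+\epsilon|r\rangle\big(iw|v\rangle+m|q\rangle\big),\qquad |\Psi_1\rangle=\kappa|1,v\rangle+\epsilon s|r,1\rangle. \tag{20}$$

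Between clicks,

$$\begin{gathered}\dot\kappa=-\tfrac12(\gamma_2y+\nu)\kappa,\qquad \dot s=-\tfrac12(\gamma_1+\nu u)s,\\ \dot m=\Delta z\sqrt y\,w-\tfrac12\big(\gamma_1+\gamma_2z^2+\nu/u\big)m .\end{gathered} \tag{21}$$

The equation for $w$ contains the source $\Omega\kappa$, so $w(t)$ can be prescribed freely. A short pulse of area $O(\epsilon)$ resets $w$ and leaves $\kappa,m,s$ unchanged to this order. We maintain

$$m=\sqrt u\,s,\qquad w=\sqrt{k(b+k)}\,m . \tag{22}$$

This is consistent with (21), because (1) and (19) give

$$2\Delta z\sqrt y\,\frac wm-\gamma_2z^2=k\Delta=\nu\Big(\frac1u-u\Big),$$

so that $\dot m/m=\dot s/s$. They also give $w^2+m^2=Qs^2$.

A click maps $(\kappa,w,m,s)$ to $\sqrt\nu\,(\kappa,w,s,m)$. We then reset $w$ to zero, exchange $|q\rangle$ and $|1\rangle$ in atom 2, exchange $|0\rangle$ and $|1\rangle$ in atom 1, and restore $w$. This returns $\sqrt\nu$ times the state (20), up to a known logical bit flip. The ratio $s/\kappa$ is thus independent of the clicks. The weight $s^2$, summed over all click records, is

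$$\sum_{j\ge0}\frac{(\nu t)^j}{j!}\,e^{-(\gamma_1+\nu u)t}s(0)^2=s(0)^2 . \tag{23}$$

The sender therefore decays at the constant rate $\epsilon^2K$, where $K=\gamma_1(1+Q)s(0)^2/2$. A decay leaves the receiver with the two orthogonal vectors $iw|v\rangle+m|q\rangle$ and $s|1\rangle$, whose norms have ratio $\sqrt Q$. Rotating them onto the qubit levels gives the fidelity

$$\frac{(1+\sqrt Q)^2}{2(1+Q)}=F_* .$$

The conditions (22) are prepared with the measurement $J$ switched off. Holding $w$ at a positive value for a time $1/\Delta$ creates $m>0$. Resetting $w$ and making the two exchanges turns this amplitude into $s$. A second such period, with $w$ chosen suitably, gives $m=\sqrt u\,s$, and a short pulse sets $w$. The sender decays during this preparation with probability $\epsilon^2K_0$ to leading order, and we assign zero fidelity to that event.

After the preparation, an attempt runs for a time $T$ unless an atom decays. At time $T$, atom 2 is measured in a basis unbiased to $|v\rangle$. This measurement, or an earlier decay of atom 2, returns the qubit to atom 1 with a Kraus operator

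$$M=\kappa'\big(W+\epsilon|r\rangle\langle p|\big)+O(\epsilon^2).$$

Here $W$ is an isometry onto the stable levels, and the vector $p$ is bounded for fixed $T$. Since $|r\rangle$ is orthogonal to the range of $W$, the singular values $\sigma_\pm$ of $M$ differ by $O(\epsilon^2)$. The sender undoes the isometry in the polar decomposition of $M$ and starts again. The remaining error has weight $(\sigma_+-\sigma_-)^2/4=O(\epsilon^4)$.

These orders survive the sum over records. A record with $j$ clicks is a product of contractions and $j$ bounded factors, so its remainder constants are at most $c^{j+1}$, with $c$ independent of $\epsilon$. Integration over the click times supplies the factor $T^j/j!$.

We apply a random Pauli operator before each attempt and undo it afterwards. Delivery and return then become Pauli channels with state-independent probabilities. An attempt ends in a decay of the sender with probability

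$$P=\epsilon^2(KT+K_0)+O(\epsilon^3),$$

and delivers the qubit without error with probability $P_I\ge\epsilon^2KTF_*-O(\epsilon^3)$. It returns the qubit with an error with probability $P_e=O(\epsilon^4)$. Summing over error-free returns gives

$$F\ge\sum_{l\ge0}(1-P-P_e)^lP_I=\frac{P_I}{P+P_e},\qquad \liminf_{\epsilon\to0}F\ge F_*\,\frac{KT}{KT+K_0}. \tag{24}$$

As $K_0$ does not depend on $T$, letting $T\to\infty$ completes the proof of (2). This construction is slow, and its purpose is to show that the bound is sharp.

To illustrate the fast scheme, take the values of Wu *et al* (2013), $\Delta/2\pi=50$ MHz and $\gamma/\Delta=5\times10^{-5}$ for both atoms. With $x_0=0.01$, equations (11) and (12) give $t_1<360$ ns, $\mathcal N<1.003$ and $1-F<8\times10^{-8}$. An ideal controlled-Z gate has decay error $\pi\gamma/\Delta\approx1.6\times10^{-4}$. Both errors assume arbitrarily fast local control, whereas the estimate 0.976 refers to a Rabi frequency of $2\pi\times2.5$ MHz.

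Suppose now that only a fraction $\eta$ of the decays is registered. A record with $l$ decays, all registered, keeps a fraction $\eta^l\ge1-(1-\eta)l$ of its weight. The extra error is thus at most $1-\eta$ times the mean number of decays. By (9) and (10), the time spent in $|r\rangle$ per attempt is at most $t_1/2$ for atom 2, and at most

$$\frac{15x_0^2}\Delta+\int_{x_0}^1\frac{3x^2}4\,\frac{20\,dx}{\Delta x}<\frac{10}\Delta$$

for atom 1. For equal rates we obtain

$$1-F\le\mathcal N\,\frac\gamma\Delta\Big[15x_0^2+10(1-\eta)\Big(2+\ln\frac1{x_0}\Big)\Big]. \tag{25}$$

With $\eta=0.98$, the erasure fraction estimated for ytterbium by Wu *et al* (2022), and $x_0=0.1$, the bracket is about 1.0. This is still below both $\pi$ and $1+\pi/2$.

These numbers are limits of the model and not forecasts for an experiment. The scheme needs pulses much faster than $1/\Delta$, and it needs to know the setting in which each decay occurred. Present erasure checks do not provide such timing. Unlike the scheme of Wu *et al* (2013), it also needs a known value of $\Delta$. Atomic motion, laser noise and transitions to other Rydberg levels are not included. The upper bound concerns two atoms with one Rydberg level each, and additional interacting atoms or levels could change the threshold.

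In a lattice, idle atoms stay in stable levels and do not interact. A qubit can then be passed along $L$ neighbouring pairs with an error of at most $L$ times the bound (12). Choosing $x_0$ small makes this error arbitrarily small at any distance.

The same method gives a two-qubit gate. Let $\gamma\le\Delta/100$, and place two helper atoms between two data atoms. Each helper has six levels, which we regard as the three receiver levels times a spare qubit $|\sigma\rangle$. Both helpers are first prepared in $|0\rangle+e^{\gamma\pi/2\Delta}|r\rangle$ and interact for a time $\pi/\Delta$. If neither decays they are exactly maximally entangled, and otherwise the step is repeated. The pair is stored in the spare qubits.

Each data qubit is then teleported, in turn, into the adjacent helper. We use the Rydberg vector $|\beta\rangle|\sigma\rangle$ and alternate $\sigma=0,1$ within each cycle. The averaged generator acts trivially on the spare qubit and is the one found above, with $\Delta$ and $\gamma_2$ halved. A decay of the data atom, or procedure (2), therefore delivers the qubit and preserves the EPR pair. A decay of the helper destroys the pair but leaves both data qubits intact. In that case any qubit already delivered is teleported back, and the round is repeated.

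Once both qubits have arrived, the EPR pair and local operations implement a controlled-Z gate exactly (Eisert *et al* 2000), and the qubits are teleported back. The mean number of rounds is at most $\mathcal N^2$, and each round has at most four transfers. The total error is $O(x_0^2\mathcal N^3\gamma/\Delta)$. It vanishes with $x_0$, because $\mathcal N\le(e/x_0)^{1/10}$. Together with single-qubit rotations this gives a universal, deterministic gate set with arbitrarily small decay error.

In conclusion, we have found the exact optimal fidelity of teleportation between two Rydberg atoms with monitored decay. The lifetime imposes no error floor as long as the interaction satisfies the threshold condition (3), and below the threshold the optimum is given by (2). For weak decay, amplifying a small seed suppresses the error exponentially in the length of an attempt, and it extends to transport and gates in a lattice. The optimal fidelity at finite Rabi frequency and finite detector time resolution remains to be determined.
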